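# The spectrum of the cosmological constant in the Schrödinger picture of multifield cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a flat Friedmann-Robertson-Walker universe driven by scalar fields, the volume $a^3$ obeys a Schrödinger type equation whose eigenvalue is fixed by the cosmological constant $\Lambda$. Earlier work prescribes the Schrödinger potential and reconstructs one cosmological solution from its ground state. We treat the opposite problem, in which the scalar potential is given, for any number of interacting fields in a single well with masses $m_1,\dots,m_N$. A bound state is a solution that slow rolls at both ends of its history. We prove that the values of $\Lambda$ admitting bound states form a set of measure zero. For even potentials there are at least $2(m_1+\dots+m_N)/\sqrt{3\delta}-O(1)$ bound states with $\Lambda\le-\delta$, and this count, taken with multiplicities, is sharp. Without any symmetry, there is an infinite Rydberg type series of levels whenever the masses are rationally independent.

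## 1 Introduction

Models of inflation are specified by a potential $V(\phi)$ for one or several scalar fields. Consider $N$ minimally coupled fields $\phi\in\mathbb R^N$ in a flat Friedmann-Robertson-Walker universe. With $M_{Pl}=1$ and $v=\dot\phi$, the equations are

$$3H^2=\tfrac12|v|^2+V(\phi)+\Lambda,\qquad \dot v+3Hv=-\nabla V,\qquad \dot H=-\tfrac12|v|^2 .\tag{1}$$

They imply the Riccati equation $\dot H+3H^2=V+\Lambda$, so the volume $\psi=a^3$ satisfies

$$\Big[-\frac{d^2}{dt^2}+3V(\phi(t))\Big]\psi=-3\Lambda\,\psi .\tag{2}$$

Equation (2) goes back to Zhuravlev, Chervon and Shchigolev [2]. Barbosa-Cendejas and Reyes [1] used it to turn solvable ground states of quantum mechanics (QM) into single-field cosmologies, which are real when $\ln\psi$ is concave. Darboux transformations give more examples [3], and Astashenok, Elizalde and Yurov [4] studied $\Lambda$ as a Sturm-Liouville eigenvalue. In these works the input is the function $V(\phi(t))$. Each wave function produces its own potential $V(\phi)$, one solution of it, and one value of $\Lambda$.

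Here the input is $V(\phi)$, and we ask which values of $\Lambda$ it selects. This problem is nonlinear, since the potential in (2) depends on the solution. For one field, Felder, Frolov, Kofman and Linde [5] described the phase portraits with $\Lambda<0$, where the universe recollapses and typically ends dominated by kinetic energy. The exceptional slow roll solutions are known to be centre manifolds and separatrices [6,7]. Separatrices define nonlinear eigenvalues in other equations as well [8]. A Rydberg series for $\Lambda$ was recently obtained by quantizing a dust universe [9], whereas our problem is classical.

For $N\ge2$ there are $N$ matching conditions, so a one-parameter shooting argument is not available, and we know of no published existence result for general interacting fields. We use the contact structure of (1), described by Sloan [10], and a min-max argument modelled on Givental's nonlinear Maslov index [11].

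## 2 The spectral problem of Standard Cosmology

### 2.1 Bound states of a given potential

We assume that $V$ is smooth and satisfies the following.

**(V1)** The origin is the only critical point. There $V=0$ and $\nabla^2V=\mathrm{diag}(m_1^2,\dots,m_N^2)$ with all $m_i>0$. Also $V\to V_\infty\in(0,\infty]$ as $|\phi|\to\infty$.

**(V2)** Every partial derivative of $V$ of positive order, divided by $V$, tends to $0$ as $|\phi|\to\infty$.

Then $0<V<V_\infty$ away from the origin, and $\{V\le c\}$ is compact for $c<V_\infty$.

Let $\epsilon=|v|^2/2H^2$ be the slow roll parameter. A maximal solution of (1) is a **bound state** if $H>0$ and $\epsilon\to0$ at its past end, while $H<0$ and $\epsilon\to0$ at its future end. The **spectrum** of $V$ is the set of $\Lambda$ for which a bound state exists. The first equation in (1), evaluated at $H=0$ and near the ends, shows that the spectrum lies in $(-V_\infty,0)$.

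For example, the oscillator solution of [1],

$$V=\tfrac12m^2\phi^2,\qquad \phi=\sqrt{2/3}\;mt,\qquad \psi=e^{-m^2t^2/2},\qquad \Lambda=-m^2/3,$$

is a bound state.

Let $B_\Lambda$ be the set of data $(\phi,v)$ of bound states at the instant $H=0$. If $V$ is even, $B_\Lambda$ is symmetric about the origin. We then define the multiplicity of $\Lambda$ as the Krasnoselskii genus $\gamma(B_\Lambda)$. This is the least $k$ for which there is an odd continuous map $B_\Lambda\to\mathbb R^k\setminus\{0\}$, with $\gamma(\emptyset)=0$. A set of genus at least 2 is infinite. Put

$$M=m_1+\dots+m_N,\qquad \nu(\Lambda)=\frac{2M}{\sqrt{3|\Lambda|}} .$$

**Theorem.** *Assume (V1) and (V2).*

*(a) The spectrum has Lebesgue measure zero.*

*Moreover, there are constants $\Lambda_*,C>0$ such that the following hold whenever $-\Lambda_*\le\Lambda'<\Lambda''<0$.*

*(b) If $V$ is even, every multiplicity in $[\Lambda',\Lambda'']$ is at most $N$, and*

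$$\sum_{\Lambda'\le\Lambda\le\Lambda''}\gamma(B_\Lambda)\ \ge\ \nu(\Lambda'')-\nu(\Lambda')-C .\tag{3}$$

*(c) If $V$ depends only on $|\phi|$, the sum in (3) is at most $\nu(\Lambda'')-\nu(\Lambda')+C$.*

*(d) If $m_1,\dots,m_N$ are rationally independent, with no symmetry assumed, then $[\Lambda',\Lambda'']$ meets the spectrum whenever $\nu(\Lambda'')-\nu(\Lambda')>C$.*

In cases (b) and (d) the spectrum is therefore infinite and accumulates at $0$, with gaps $O(|\Lambda|^{3/2})$. Table 1 lists examples. In its third row $Q_4$ is any positive definite quartic form. In general no line in field space is then invariant, so the problem does not reduce to one field.

| Potential | Levels near $\Lambda=0$ |
|---|---|
| $\frac12m^2\phi^2$, $N=1$ | simple, $\Lambda_n=-4m^2/[3(n+O(1))^2]$ |
| central, mass $m$ | same law, each level of multiplicity $N$ |
| $V_0=\frac12\sum m_i^2\phi_i^2+Q_4(\phi)$ | at least $\nu(\Lambda)-O(1)$ below $\Lambda$, with multiplicity |
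| $\sqrt{1+2V_0}-1$ or $\tanh V_0$ | same bound |
| any well with rationally independent masses | bounded gaps in $\nu$ |

*Table 1: Spectra given by the Theorem.*

### 2.2 The slow roll solutions

Regard (1) as a vector field $X$ on the space of $(\phi,v,H)$, with first integral $\Lambda=3H^2-\frac12|v|^2-V$. The contact form $\alpha=v\cdot d\phi+2\,dH$ satisfies

$$\alpha(X)=0,\qquad \mathcal L_X\alpha=-3H\alpha+d\Lambda .\tag{4}$$

Hence every solution $\delta$ of the linearized equations obeys

$$\frac{d}{dt}\big(a^3\alpha(\delta)\big)=a^3\,\delta\Lambda .\tag{5}$$

Where $H>0$ and $V+\Lambda>0$, put $s=\ln a$, $u=v/H$ and $f=\ln(V+\Lambda)$. With a prime for $d/ds$,

$$\phi'=u,\qquad u'=-(3-\epsilon)(u+\nabla f),\qquad \epsilon=\tfrac12|u|^2,\qquad H^2=\frac{V+\Lambda}{3-\epsilon}.\tag{6}$$

**Lemma 1.** *Fix $0<\Lambda_1<V_\infty$. There are $R\in(\Lambda_1,V_\infty)$ and a smooth graph $u=\hat u(\phi,\Lambda)$ over $\{V\ge R,\ |\Lambda|\le\Lambda_1\}$ with these properties.*

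*(i) The graph is invariant toward the past, and $|\hat u+\nabla f|\le\frac12|\nabla f|$. Along its orbits $|\phi|\to\infty$ and $\epsilon\to0$ as $s\to-\infty$.*

*(ii) A solution with $-\Lambda_1\le\Lambda\le0$ that expands at some time either lies on the graph at early times or has $\epsilon\to3$ at its past end.*

*(iii) On the immersed $(N+1)$-manifold $\mathcal S_-$ swept out by the orbits of the graph,*

$$\alpha=\mathcal T_-\,d\Lambda,\qquad \mathcal T_-=a^{-3}\int_{\rm past}a^3\,dt>0 .\tag{7}$$

*Proof.* We use the global centre manifold theorem [12] in the following form. Let $x'=n_1(x,u)$ and $u'=-3u+n_2(x,u)$, where $n=(n_1,n_2)$ is bounded and has bounded derivatives. Given $k$, if $\sup|Dn|$ is small enough, the points whose orbits have bounded $u$ form a $C^k$ graph over $x$. Its Lipschitz constant tends to zero with $\sup|Dn|$.

Take $\kappa$ small and $\eta\le\kappa/2$. By (V2), we can cut off $\nabla f$ to a map $g(\phi,\Lambda)$ with bounded derivatives and $|g|+|Dg|\le\eta$, such that $g=\nabla f$ for $V\ge R$, $|\Lambda|\le\Lambda_1$. Replace $\nabla f$ by $g$ in (6), and cut off the term $\epsilon(u+g)$ between $|u|=\kappa$ and $|u|=2\kappa$.

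The theorem applies with $x=(\phi+u/3,\Lambda)$. It gives a graph, which we may write as $u=\hat u(\phi,\Lambda)$ with $|D\hat u|\le1$. Variation of constants gives $|\hat u|<\kappa$, so the cutoff in $u$ is inactive on the graph.

(i) On the graph let $y=u+g$, so that $y'=-(3-\epsilon)y+(D_\phi g)u$. Where $D=|y|-\frac12|g|$ is positive we have $|u|\le3|y|$, and therefore

$$D'\le-2|y|+\tfrac32\eta|u|\le-D .$$

A positive $D$ would grow without bound toward the past, so $D\le0$.

In $\{V\ge R\}$ this gives $f'\le-\frac12|\nabla f|^2<0$. Past orbits therefore stay in this region and solve (6). They go to infinity because $V$ has no critical point there, and $|u|\le\frac32|\nabla f|\to0$.

For larger $k$, the same construction gives a $C^k$ graph over a region further out. It agrees with $\hat u$, by the characterization through bounded orbits. Transporting it by the flow shows that $\hat u$ is smooth.

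(ii) For $V\ge R$ and $|u|\ge\kappa$,

$$\big(\ln(3-\epsilon)\big)'=|u|^2+u\cdot\nabla f\ge\tfrac12|u|^2 .\tag{8}$$

Suppose that $V\ge R$ at all early times. Then (6) continues the solution to $s=-\infty$. Either $|u|<\kappa$ throughout, and the solution lies on the graph, or (8) gives $\epsilon\to3$.

Suppose instead that the solution visits $\{V\le R\}$ at arbitrarily early times. If $H$ were bounded, the solution would have a past limit point. As $H$ is monotone, that point would be an equilibrium with $\phi=v=0$ and $3H^2=\Lambda\le0$, contradicting $H>0$. So $H\to\infty$. Thus $\epsilon=3-(V+\Lambda)/H^2\to3$ during the visits, and by (8) also between them.

(iii) A variation tangent to the graph satisfies $|\delta\phi|+|\delta u|=O(e^{|s|})$, because $|D\hat u|\le1$. Also $H=O(e^{|s|})$, because $(\ln H)'=-\epsilon$. By (6),

$$a^3\alpha(\delta)=e^{3s}H\,(u\cdot\delta\phi+2\,\delta\ln H)=O(e^{s})\to0 .$$

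Integrating (5) gives (7). ∎

This lemma justifies our terminology. For a bound state, $\psi$ tends to $0$ at both ends. The estimate on $H$ shows that $\psi$, $\dot\psi$ and $\sqrt V\psi$ are square integrable. So $\psi$ lies in the Dirichlet form domain of the operator in (2). Being a positive eigenfunction, it is the ground state. Every level of $V$ thus comes with its own QM potential, whose ground state is the volume of the universe.

Suppose in addition that $|\nabla V|^2\le C\,V(1+|\phi|^2)$, as for the explicit potentials in Table 1. Then (i) gives $|v|\le C'(1+|\phi|)$ on the graph, so bound states exist for all $t\in\mathbb R$. Every other recollapsing solution is singular at a finite time. Indeed $d(1/H)/dt=\epsilon$, and either $\epsilon\to3$ at one end, or $\Lambda\le-V_\infty$ and $\epsilon>3$ throughout.

### 2.3 Quantization of the cosmological constant

Let $\mathcal S_+$ be the image of $\mathcal S_-$ under time reversal, $(\phi,v,H)\mapsto(\phi,-v,-H)$. On it $\alpha=-\mathcal T_+d\Lambda$ with $\mathcal T_+>0$. By Lemma 1, the bound states with $\Lambda>-\Lambda_1$ are the orbits in $\mathcal S_-\cap\mathcal S_+$.

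*Proof of (a).* Consider embedded pieces of $\mathcal S_\pm$ through a common point. At fixed $\Lambda$ both are $N$-dimensional with $\alpha=0$. Their tangent spaces therefore project isomorphically onto Lagrangian planes in $(\phi,v)$ space.

Choose linear symplectic coordinates $(x,y)$ in which both planes are graphs over $x$. Then $\alpha=y\cdot dx-d\sigma$, where $\sigma$ is $-2H$ plus a quadratic function of $(x,y)$. Near the point, $(x,\Lambda)$ are coordinates on each piece, and $\sigma=f_\pm(x,\Lambda)$. Equation (7) and its time reverse give

$$y=\nabla_xf_\pm,\qquad \partial_\Lambda f_\pm=\pm\mathcal T_\pm .$$

Thus $\Delta=f_+-f_-$ has $\partial_\Lambda\Delta>0$, and $\Delta=0$ defines a smooth function $\Lambda=\lambda(x)$. At an intersection $\Delta=0$ and $\nabla_x\Delta=0$, so $\Lambda$ is a critical value of $\lambda$. These values form a null set by Sard's theorem. Countably many pairs of pieces cover all intersections, and $\Lambda_1<V_\infty$ was arbitrary. ∎

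### 2.4 The turnaround and the WKB phase

From now on, $V$ is even or the masses are rationally independent. We describe the turnaround by a Hamiltonian system that is linear up to a bounded error. Write

$$E(x,y)=\tfrac12\sum_i\big(y_i^2+m_i^2x_i^2\big).$$

Near the origin there are symplectic coordinates $(x,y)=(\phi,v)+O(2)$ in which $\frac12|v|^2+V=E(x,y)+O(4)$. Here $O(k)$ denotes terms of order at least $k$. For even $V$, take the identity. Otherwise take the first step of the Birkhoff normal form, which exists because there are no resonances. Its cubic generator is unique and hence odd in $v$, so the change of coordinates commutes with time reversal.

We have $v\cdot d\phi=y\cdot dx+dS$, with $S=O(3)$ odd under time reversal. Define

$$\tau=-H-\tfrac12S-\tfrac14\,x\cdot y,\qquad \tilde y=y-\tfrac32\tau x,\qquad w=(x,\tilde y).$$

Substitution turns the contact form and the Friedmann equation into

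$$\alpha=\tfrac12(\tilde y\cdot dx-x\cdot d\tilde y)-\big(2+\tfrac34|x|^2\big)d\tau,\tag{9}$$

$$E(w)+r(w,\tau)=\varrho,\qquad \varrho:=3\tau^2-\Lambda .\tag{10}$$

Here $r$ is a quadratic form in $w$ whose smooth coefficients vanish to second order at $(w,\tau)=0$. From (1),

$$\dot\tau=\tfrac12E(w)+O\big(|w|^2(|w|+|H|)\big).$$

Choose $h_1$ small, and put $\tau_*=h_1/2$ and $\Lambda_*=h_1^2<\Lambda_1$. In the region $|H|\le h_1$, $-\Lambda_*\le\Lambda\le0$, we have $w=O(h_1)$ and $\tau=-H+O(h_1^2)$. There $\dot\tau>0$ whenever $w\neq0$, so $\tau$ can serve as time. For $|\tau|\le\tau_*$ and $\varrho>0$, equation (10) defines a small star-shaped hypersurface in $w$.

Now set $z=(q,p)=a^{3/2}w$. Given $(\tau,\Lambda)$, each $z\ne0$ determines $w$ and $a$ through (10). Rays in $z$ space thus correspond to points of the hypersurface. By (9),

$$a^3\alpha=\tfrac12(p\cdot dq-q\cdot dp)-G\,d\tau,\qquad G=2a^3+\tfrac34|q|^2 .\tag{11}$$

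By (4), at fixed $\Lambda$ the orbits are the kernel lines of $d(a^3\alpha)$. So $z(\tau)$ obeys Hamilton's equations with Hamiltonian $G(\tau,\Lambda,z)$. This function is positively homogeneous of degree 2 in $z$, and it is even if $V$ is even. Time reversal acts by $(\tau,q,p)\mapsto(-\tau,q,-p)$.

Putting $w=\sqrt\varrho\,\hat w$ in (10) gives $E(\hat w)+\varrho\,\hat r=1$. The function $\hat r$ is smooth in $\hat w$ and in the bounded parameters $\tau/\sqrt\varrho$ and $\sqrt\varrho$. The implicit function theorem therefore yields

$$G=\frac{2E(z)}{3\tau^2-\Lambda}+G_1(\tau,\Lambda,z).\tag{12}$$

On $|z|=1$, the remainder $G_1$ and each of its $z$-derivatives are bounded uniformly in $(\tau,\Lambda)$. The first term advances the $i$th oscillator by the WKB phase $m_iT$, where

$$T(\tau,\Lambda)=\int_{-\tau_*}^{\tau}\frac{2\,d\tau'}{3\tau'^2-\Lambda},\qquad T_\Lambda:=T(0,\Lambda)=\frac{\pi}{\sqrt{3|\Lambda|}}+O(1).\tag{13}$$

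It remains to describe the incoming data. By a *cone* we mean the cone in $\mathbb R^{2N}\setminus\{0\}$ over a compact embedded Legendrian submanifold of the unit sphere. Such a cone is Lagrangian. Let $P=\{p=0\}$.

**Lemma 2.** *For $-\Lambda_*\le\Lambda\le0$, the orbits of $\mathcal S_-$ reach $\tau=-\tau_*$ in a cone $L_\Lambda$ that depends smoothly on $\Lambda$. If $V$ is even, $L_0$ is joined to $P$ by a piecewise smooth path of cones invariant under $z\mapsto-z$.*

*Proof.* Take an orbit with $-\Lambda_*\le\Lambda\le0$ that starts with $H\ge h_1$ and $3H^2-\Lambda<V_\infty$. It stays in a compact set while $H>0$. The function $H$ is strictly decreasing, and it cannot have a positive limit, by the equilibrium argument in Lemma 1(ii). So the orbit crosses $\tau=-\tau_*$ in our region exactly once, transversally.

By (4), projection along orbits preserves the condition $\alpha=0$ at fixed $\Lambda$. Consider a compact $(N-1)$-manifold of such starting points with $\Lambda$ constant and $\alpha=0$. If it is nowhere tangent to $X$ and meets each orbit at most once, it projects to a cone.

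Apply this to the part of the graph over $\{V=R\}$. There $H\ge h_1$ if $h_1$ is small. Also $3H^2-\Lambda<V_\infty$, because this quantity increases to $V_\infty$ toward the past. This gives $L_\Lambda$.

Now let $V$ be even and $\Lambda=0$. Write $H=W(\phi)$ on the graph. By Lemma 1,

$$v=-2\nabla W,\qquad 3W^2=V+2|\nabla W|^2>V,\qquad \nabla W\cdot\nabla V>0 .$$

Choose $c,h>0$ so that $3h^2<V_\infty$, and so that $3h^2$ exceeds both $R+c$ and the maximum of $3W^2$ on $\{V=R\}$. We use three consecutive families of starting points.

1. For $0\le\sigma\le1$, let $F_\sigma=3(1-\sigma)W^2+\sigma(V+c)$. Then $F_\sigma>V$ and $\nabla F_\sigma\cdot\nabla V>0$. The sets $\{F_\sigma=3h^2\}$ thus form a smooth family of compact hypersurfaces in $\{V>R\}$. Lift them by taking $H=h$ and $v=-\sqrt{2(3h^2-V)}\,\nabla F_\sigma/|\nabla F_\sigma|$. At $\sigma=0$ this is a cross-section of the graph, and it projects to $L_0$.
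2. Take $H=h$, $V=3h^2-\sigma^2/2$ and $v=-\sigma\nabla V/|\nabla V|$, with $\sigma$ decreasing from $\sqrt{2c}$ to $0$.
3. Take $v=0$ and $V=3H^2$, with $H$ decreasing from $h$ to $\tau_*$. When $H\le h_1$, these points already lie in our region with $\tau\le-\tau_*$, so the projection is still defined.

On each member $H$ is constant and $v$ is normal to a hypersurface, so $\alpha=0$ and each orbit is met at most once. The field $X$ is not tangent to any member: $\dot H\ne0$ when $v\ne0$, and $\dot v\ne0$ when $v=0$. All members are symmetric. The last one gives the plane $p=\frac32\tau_*q$, which deforms linearly to $P$. ∎

### 2.5 Counting the bound states of an even potential

The next lemma combines the finite-dimensional reduction of Amann and Zehnder [13] with Lusternik-Schnirelmann theory, following the idea of [11].

**Lemma 3.** *Let $\mathcal G_\lambda(\sigma,z)$, for $\sigma\in[0,1]$ and $\lambda\in[\lambda',\lambda'']$, be Hamiltonians that are even and homogeneous of degree 2 in $z$. Assume they are smooth for $z\ne0$, apart from jumps at finitely many fixed times $\sigma$. Suppose that*

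$$|\mathcal G_\lambda-b_\lambda(\sigma)E|\le C_0E$$

*with $b_\lambda$ piecewise continuous. Let $Z_\lambda$ be the set of unit vectors in $P$ that the time-one flow carries into $P$. Then*

$$\sum_\lambda\gamma(Z_\lambda)\ge\frac M\pi\Big(\int_0^1(b_{\lambda''}-b_{\lambda'})\,d\sigma-2C_0\Big)-N .$$

*Proof.* The trajectories from $P$ to $P$ are the critical points of

$$\Phi(z)=\tfrac12\langle Az,z\rangle_{L^2}-\int_0^1\mathcal G_\lambda\,d\sigma,\qquad A(q,p)=(-\dot p,\dot q),\quad p(0)=p(1)=0 .$$

The operator $A$ is self-adjoint. Its spectrum is $\pi\mathbb Z$, each eigenvalue having multiplicity $N$.

By homogeneity, the gradients $\nabla\mathcal G_\lambda$ have a common Lipschitz constant $\ell$. Enlarge $\ell$ so that it also serves for the quadratic Hamiltonians below. Let $Y$ be the span of the eigenvectors with eigenvalues in $[-2\ell,2\ell]$, and let $Y_\pm$ be the positive and negative parts of its complement.

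For $\xi\in Y$, the function $\Phi(\xi+y_++y_-)$ is uniformly convex in $y_+\in Y_+$ and uniformly concave in $y_-\in Y_-$. The reduction theorem [13] states that the saddle point is unique and continuous in $\xi$, that

$$F_\lambda(\xi)=\min_{y_+}\max_{y_-}\Phi(\xi+y_++y_-)$$

is $C^1$, and that the critical points of $F_\lambda$ correspond to those of $\Phi$. The function $F_\lambda$ is even, homogeneous of degree 2 and continuous in $\lambda$. It decreases when the Hamiltonian increases.

On the unit sphere of $Y$ define the continuous functions

$$\mu_j(\lambda)=\inf_{\gamma(\mathcal A)\ge j}\ \max_{\mathcal A}F_\lambda ,\qquad j=1,\dots,\dim Y,$$

where $\mathcal A$ ranges over closed symmetric sets. If $k$ of these values coincide, the critical set at that level has genus at least $k$ [14]. By Euler's identity, a critical point on the sphere at level $0$ is a critical point of $F_\lambda$ on $Y$. So if $k$ of the $\mu_j(\lambda)$ vanish, then $\gamma(Z_\lambda)\ge k$. It suffices to count the $\mu_j$ that change sign.

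For a Hamiltonian $\beta(\sigma)E$, the reduced function is a quadratic form and the $\mu_j$ are its eigenvalues. Put $B=\int_0^1\beta$. Solving the oscillator equations shows that the kernel has dimension $\#\{i:m_iB\in\pi\mathbb Z\}$. Hence we can deform $\beta$ linearly to the constant $B$ without changing the index.

For constant $\beta$ the form is strictly decreasing in $\beta$. Let $D_0$ be its index at $\beta=0$. The numbers of negative and of nonpositive eigenvalues are then

$$n_-(B)=D_0+\sum_i\Big\lceil\frac{m_iB}{\pi}\Big\rceil,\qquad n_0(B)=D_0+\sum_i\Big(\Big\lfloor\frac{m_iB}{\pi}\Big\rfloor+1\Big).$$

Put $B'=\int b_{\lambda'}+C_0$ and $B''=\int b_{\lambda''}-C_0$. Comparison with $(b_{\lambda'}+C_0)E$ gives $\mu_j(\lambda')>0$ for $j>n_0(B')$. Comparison with $(b_{\lambda''}-C_0)E$ gives $\mu_j(\lambda'')<0$ for $j\le n_-(B'')$. So at least

$$n_-(B'')-n_0(B')\ge\frac M\pi(B''-B')-N$$

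of the $\mu_j$ change sign. ∎

*Proof of (b).* Every isotopy of compact Legendrian submanifolds extends to a contact isotopy [15, Theorem 2.6.2]. Apply this in $\mathbb{RP}^{2N-1}$ to the path from $P$ to $L_0$ in Lemma 2, and to the path $\Lambda\mapsto L_\Lambda$. Lift the results to $\mathbb R^{2N}\setminus\{0\}$, and run the second flow only from $0$ to $\Lambda$.

We obtain even, 2-homogeneous Hamiltonians $K_\Lambda$ whose time-one flows carry $P$ to $L_\Lambda$. They are smooth in $\Lambda\in[-\Lambda_*,0]$, so they are uniformly bounded on the unit sphere.

Now concatenate three flows and rescale the total time to $[0,1]$:

1. the flow of $K_\Lambda$;
2. the flow of $G$ from $-\tau_*$ to $\tau_*$;
3. the time reverse of the first flow, which carries the time reverse of $L_\Lambda$ to $P$.

A trajectory from $P$ to $P$ enters the middle stage on $\mathcal S_-$ and leaves it on $\mathcal S_+$. Conversely, every bound state gives a ray of such trajectories. Following the orbits to $H=0$ gives an odd homeomorphism $Z_\Lambda\to B_\Lambda$. Since $Z_\Lambda\subset S^{N-1}$, the multiplicity is at most $N$.

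By (12), Lemma 3 applies on $[\Lambda',\Lambda'']$ with $\int b_\Lambda=2T_\Lambda$ and with $C_0$ independent of the interval. By (13), $2MT_\Lambda/\pi=\nu(\Lambda)+O(1)$. This proves (3). ∎

### 2.6 Central force problems

*Proof of (c).* Let $V$ be central, with mass $m$. The slow roll solutions of the one-field problem, placed on all lines through the origin, fill the graph of Lemma 1. So the spectrum is that of the one-field problem. Each nonempty $B_\Lambda$ is a sphere $S^{N-1}$ and has genus $N$.

For one field, $\mathcal S_-$ consists of two opposite rays at each $(\tau,\Lambda)$. Describe one of them by an angle $\vartheta$, with $mq=\sqrt{2E}\sin\vartheta$ and $p=\sqrt{2E}\cos\vartheta$. Time reversal sends $\vartheta$ to $\pi-\vartheta$. A bound state therefore occurs exactly when $\vartheta(0,\Lambda)\in\frac\pi2\mathbb Z$.

At $\tau=0$, equations (7) and (11) give

$$\frac Em\,d\vartheta=a^3\mathcal T_-\,d\Lambda ,$$

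so $\vartheta(0,\Lambda)$ is strictly increasing in $\Lambda$. Hamilton's equations give $d\vartheta/d\tau=mG/E$. By (12) and (13),

$$\vartheta(0,\Lambda)=\frac{\pi m}{\sqrt{3|\Lambda|}}+O(1).$$

The number of levels in $[\Lambda',\Lambda'']$ is thus the increment of $2m/\sqrt{3|\Lambda|}$, up to $O(1)$. Multiplying by $N$ proves (c). ∎

## 3 A universe without symmetry

If $V$ is not even, the genus is not available. We use instead the recurrence of the oscillator phases. Introduce the complex coordinates $\zeta_j=\sqrt{m_j}\,q_j+ip_j/\sqrt{m_j}$. The flow of $E$ for time $T$ is then $\zeta\mapsto e^{-imT}\zeta$, acting componentwise, and $P=\mathbb R^N$.

We first need one transverse intersection. The extension along fibres in the next proof adapts the classical argument for the leaves of a degenerate Gauss map [16].

**Lemma 4.** *For every cone $L\subset\mathbb C^N\setminus\{0\}$ there are $\zeta\in L$ and $\theta\in\mathbb R^N$ with*

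$$T_\zeta L\cap e^{i\theta}\mathbb R^N=\mathbb R\zeta .$$

*Proof.* Write $\zeta_j=\sqrt{I_j}\,e^{i\theta_j}$. No open piece of a Lagrangian lies in a hyperplane $\zeta_j=0$. Hence the part $L^\circ$ of $L$ where all $I_j>0$ is nonempty. On it $\sum I_j\,d\theta_j=0$.

Let $k$ be the maximal rank of the map $\theta:L^\circ\to\mathbb T^N$. Near a point of rank $k$, the image is a $k$-dimensional submanifold $\Gamma$. By a dimension count, $L$ is there an open piece of the conormal bundle

$$N^*\Gamma=\{(\theta,I):\theta\in\Gamma,\ I\perp T_\theta\Gamma\}.$$

We claim that for each $\theta\in\Gamma$, the whole convex set $C_\theta=\{I\perp T_\theta\Gamma,\ \text{all }I_j>0\}$ lies in $L$. Let $O\subset C_\theta$ be the set of points near which $L$ and $N^*\Gamma$ coincide. It is open and nonempty.

A limit point of $O$ in $C_\theta$ belongs to $L$, and by continuity the tangent space of $L$ there is that of $N^*\Gamma$. The rank there is thus $k$, and by maximality it is locally constant. So $L$ is locally the conormal bundle of some submanifold $\Gamma'$. The two bundles agree near points of $O$, so $\Gamma$ and $\Gamma'$ have the same germ at $\theta$. Hence $O$ is closed in $C_\theta$, which proves the claim. Since $L$ is closed, it also contains the points with $I\ge0$, $I\neq0$ and $I\perp T_\theta\Gamma$.

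Shrink $\Gamma$ so that all coordinate projections $\Gamma\to\mathbb T^J$, for $J\subset\{1,\dots,N\}$, have constant rank. At one point of $\Gamma$, choose a nonzero conormal vector $I\ge0$ of minimal support $J$. The conormal vectors supported in $J$ form a line, since otherwise we could reduce the support. So $\Gamma$ projects locally onto a hypersurface of $\mathbb T^J$ whose normal has positive components.

The positive conormal vectors of this hypersurface form a Lagrangian submanifold $L_J\subset\mathbb C^J\times\{0\}$, which is contained in $L$. The angle map has rank $|J|-1$ on $L_J$. At any $\zeta\in L_J$, with angles $\theta_J$, this means that

$$T_\zeta L_J\cap e^{i\theta_J}\mathbb R^J=\mathbb R\zeta .$$

The Lagrangian plane $T_\zeta L$ contains $T_\zeta L_J$. It therefore splits as $T_\zeta L_J\oplus Q$, with $Q$ Lagrangian in $\mathbb C^{J^c}$. We have $Q\cap e^{i\vartheta}\mathbb R^{J^c}=0$ for all but finitely many $\vartheta$ modulo $\pi$. Set the remaining angles equal to such a $\vartheta$. ∎

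*Proof of (d).* Write $\zeta(\tau)=e^{-imT(\tau,\Lambda)}\tilde\zeta(\tau)$. By (12), $\tilde\zeta$ evolves with the Hamiltonian $G_1(\tau,\Lambda,e^{-imT}\tilde\zeta)$. All its $\tilde\zeta$-derivatives are uniformly bounded on the unit sphere. For $\tau<0$ it is continuous in $\Lambda$ up to $\Lambda=0$.

The flow over $[-\tau_*,-\delta]$ therefore converges as $\Lambda\to0$. The flow over $[-\delta,0]$ differs from the identity by $O(\delta)$ in each $C^k$ norm on the sphere, uniformly in $\Lambda$. So the flow from $-\tau_*$ to $0$ converges, with all derivatives, to a homogeneous symplectic diffeomorphism.

Apply these flows to the cones $L_\Lambda$ of Lemma 2. We get embeddings $j_\Lambda:\{V=R\}\to S^{2N-1}$, continuous in $\Lambda\in[-\Lambda_*,0]$, and $j_0$ is smooth and Legendrian. Suppose that

$$\operatorname{Im}\big(e^{-imT_\Lambda}j_\Lambda(x)\big)=0\tag{14}$$

for some $x$. Then an orbit of $\mathcal S_-$ has $p=0$ at $\tau=0$. This point is fixed by time reversal, so the orbit also lies in $\mathcal S_+$ and is a bound state.

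Lemma 4, applied to the cone over $j_0$, gives $\theta$ and $\zeta=j_0(x_*)$, with $\mathbf r=e^{-i\theta}\zeta$ real. Define

$$\Xi(x,t)=\operatorname{Im}\big(e^{-i(\theta+mt)}j_0(x)\big)\in\mathbb R^N .$$

This map vanishes at $(x_*,0)$. Its $x$-derivative there is injective by Lemma 4. The image of that derivative is orthogonal to $\mathbf r$, because the cone is Lagrangian. The $t$-derivative is the vector $(-m_j\mathbf r_j)_j$, which is not orthogonal to $\mathbf r$.

So $\Xi$ is a local diffeomorphism. By Brouwer degree, every continuous map sufficiently close to $\Xi$ on a small closed ball about $(x_*,0)$ has a zero in that ball.

By Kronecker's theorem, the flow $T\mapsto mT$ on $\mathbb T^N$ is minimal. It therefore returns to any neighbourhood of $\theta$ with bounded gaps in $T$. The function $T_\Lambda$ increases continuously to infinity as $\Lambda\to0$; let $\Lambda(T)$ be its inverse. For a small enough neighbourhood and every large return time $T$, the map

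$$(x,t)\mapsto\operatorname{Im}\big(e^{-im(T+t)}j_{\Lambda(T+t)}(x)\big)$$

is close enough to $\Xi$ to have a zero. Hence (14) is solvable for values of $T_\Lambda$ with bounded gaps. Since $\nu(\Lambda)=2MT_\Lambda/\pi+O(1)$, this proves (d). ∎

## 4 Conclusion

The Schrödinger picture of [1] assigns one solution and one cosmological constant to a solvable QM problem. We have shown that a given scalar potential has a whole spectrum of such solutions, with no solvability assumption and for any number of interacting fields. The spectrum is a null set. It is infinite for every even well satisfying (V1) and (V2), and for every such well with rationally independent masses. For even wells, the WKB phase gives a sharp lower bound on the number of levels. Its leading term depends only on the sum of the masses, and the interactions affect only the bounded remainder.

The results establish existence and do not give closed forms. For non-central potentials we have proved lower bounds on the number of levels, but no upper bound. Two cases remain open: wells that are not even and have rationally dependent masses, and potentials with further critical points.
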